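\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\T}{\mathbb T}

\begin{document}

\title{Zero-free half-planes force Euler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Riemann hypothesis implies an Euler product for large classes of Dirichlet series with no prescribed arithmetic structure. Let the coefficients $a(n)$ be arbitrary complex numbers of modulus one, with $a(1)=1$. If the series has finite order and no zeros for $\sigma>\theta$, where $\frac12\le\theta<1$, then it is an Euler product times a Dirichlet series bounded above and below for $\sigma\ge\frac{1+\theta}{2}+\eps$. The abscissa $\frac{1+\theta}{2}$ is best possible, even for coefficients $\pm1$. For bounded real coefficients and a pole at $s=1$, the same factorization holds with $\zeta(s)$ as the Euler product. For unimodular coefficients, non-vanishing for $\sigma>1$ alone forces $a(mp)$ to be close to $a(m)a(p)$ for almost all primes $p$. The earlier classifications of Saias and Weingartner, Booker and Thorne, and Righetti assume that the series is built from finitely many Euler products. We replace this assumption by conditions on the size of the coefficients, and we use no functional equation.
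\end{abstract}

\maketitle

\section{Introduction}

It is widely believed that a Dirichlet series can satisfy the Riemann hypothesis only by virtue of an Euler product. The first evidence came from Davenport and Heilbronn \cite{DH}. They found that the Hurwitz zeta function vanishes infinitely often for $\sigma>1$ if its parameter is transcendental, or rational and different from $\frac12$ and $1$. Cassels \cite{Cas} added the algebraic irrational parameters, and Conrey and Ghosh \cite{CG} the $L$-function of the square of Ramanujan's cusp form. The basic tool for producing such zeros is Bohr's equivalence theorem. Combined with almost periodicity and Rouch\'e's theorem, it takes the following form.

\begin{theorem}[{see \cite[Ch.~8]{Apo} and \cite[\S1]{Rig1}}]\label{thm:bohr}
Let $F(s)=\sum a(n)n^{-s}\not\equiv0$ converge absolutely for $\sigma>1$, and let $\varphi$ be completely multiplicative with $|\varphi|=1$. If $\sum a(n)\varphi(n)n^{-s}$ has a zero in a strip $1<\sigma_1<\sigma<\sigma_2$, then
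\begin{equation}\label{eq:many}
\#\{s=\sigma+it\mid F(s)=0,\ \sigma_1<\sigma<\sigma_2,\ t_0<t<t_0+T\}\gg T
\end{equation}
for all large $T$, uniformly in $t_0\in\mathbb R$.
\end{theorem}

Saias and Weingartner \cite{SW} turned the examples into a classification: a series with periodic coefficients has zeros for $\sigma>1$ unless it is a Dirichlet polynomial times a Dirichlet $L$-function. Booker and Thorne \cite{BT} obtained the analogue for polynomials in automorphic $L$-functions satisfying the Ramanujan conjecture. Righetti \cite{Rig1} obtained it for polynomials in pairwise orthogonal Euler products of a general type. In each case \eqref{eq:many} holds for every strip close enough to $\sigma=1$. Righetti \cite{Rig2} later found zeros with $\sigma>1$ for additive twists of Euler products, by approximating them with combinations of character twists.

These classifications concern series assembled from Euler products, and they are proved by moving the constituent products independently. They say nothing about a series whose coefficients are, for instance, an arbitrary sequence of signs. In such generality the belief must be stated with care. There are many non-multiplicative series without zeros for $\sigma>1$ (see Banks \cite{Ban}). Moreover, if a Dirichlet series $B(s)$ is bounded in a half-plane, multiplication by $\exp B(s)$ will usually destroy multiplicativity, while it leaves the zeros in that half-plane unchanged. So the most one can ask for is an Euler product up to a factor of this kind. That is what we prove.

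Throughout, $g$ is a non-negative multiplicative function with $g(p^k)\le(k+1)^K$ for some constant $K$. The main case is $g=1$. For $0<\theta<1$, let $\cD(g,\theta)$ be the class of Dirichlet series $F(s)=\sum a(n)n^{-s}$ such that
\begin{enumerate}[(D1),leftmargin=.45in]
\item $|a(n)|\le Mg(n)$ for some constant $M$;
\item $a(1)=1$;
\item $F$ continues meromorphically to $\sigma>\theta$ with finitely many poles, and for each $\sigma_1>\theta$ it is bounded by a power of $|t|$ for $\sigma\ge\sigma_1$ and $|t|$ large;
\item for each $\sigma_1>\theta$ and each $B>0$, the number of zeros with $\sigma\ge\sigma_1$ and $|t|\le T$ is $O(T(\log T)^{-B})$.
\end{enumerate}
We write $x_+=\max(x,0)$ and
$$\kappa=\frac{1+\theta}{2}.$$

\begin{remark}
The Riemann hypothesis for $F$ gives (D4) with $\theta=\frac12$, and then $\kappa=\frac34$. Condition (D4) is much weaker than this: for $\zeta(s)$ it follows from Carlson's density theorem \cite[Ch.~IX]{Tit}.
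\end{remark}

By (D1) and (D2), $\log F(s)=\sum_{n\ge2} b(n)n^{-s}$ for large $\sigma$, with $b(p)=a(p)$.

\begin{definition}
Let $\alpha\ge\frac12$. We call $F$ \emph{Eulerian for $\sigma>\alpha$} if the Dirichlet series $\log F(s)-\sum_p a(p)p^{-s}$ converges uniformly for $\sigma\ge\alpha+\eps$, for every $\eps>0$.
\end{definition}

In that case
$$F(s)=A(s)\prod_p\exp\big(a(p)p^{-s}\big)\qquad(\sigma>1),$$
where $A$ and $1/A$ are holomorphic and bounded for $\sigma\ge\alpha+\eps$. If $|a(p)|\le1$, one may equally use the local factors $(1-a(p)p^{-s})^{-1}$.

Let $F_y$ be the part of the series $F$ supported on integers with no prime factor above $y$. Our basic estimate, proved in Section \ref{sec:prop}, bounds the distance of $F_y$ from an Euler product in terms of the moduli $|a(p)|$ alone.

\begin{proposition}\label{prop:main}
Let $F\in\cD(g,\theta)$ and $\sigma_1>\kappa$. Then $F_y$ has no zeros for $\sigma>\theta$, and uniformly for $y=2^J$ and $\sigma\ge\sigma_1$,
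$$\log F_y(s)-\sum_{p\le y}\frac{a(p)}{p^s}\ll1+\sum_{p\le y}\frac{(g(p)-|a(p)|)_+}{p^{\sigma_1}}.$$
\end{proposition}

This leads to our main result.

\begin{theorem}\label{thm:main}
Let $F\in\cD(g,\theta)$.
\begin{enumerate}[a),leftmargin=.35in]
\item If $|a(p)|=g(p)$ for every prime $p$, then $F$ is Eulerian for $\sigma>\kappa$.
\item Let $G(s)=\sum g(n)n^{-s}$ and $\kappa\le\alpha<1$. Suppose that $F(\sigma)/G(\sigma)$ extends real-analytically from $(1,\infty)$ to $(\alpha,\infty)$, with no zero in $(\alpha,1]$. Then $F$ is Eulerian for $\sigma>\alpha$, and $\sum_p|g(p)-\re a(p)|\,p^{-\sigma}$ converges for $\sigma>\alpha$.
\item For $m\ge1$ and $0<\delta\le1$, the primes with $|a(p)|\ge g(p)$ and $|a(mp)-a(m)a(p)|\ge\delta$ satisfy $\sum p^{-\theta}\ll_m\delta^{-2}$.
\end{enumerate}
\end{theorem}

Part a) applies whenever $|a(n)|=g(n)$, with completely arbitrary phases. Part b) assumes nothing about $a(p)$. The abscissa in part a) is exact.

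\begin{theorem}\label{thm:sharp}
Let $\frac12\le\theta<1$. There is a series $F$ with coefficients $\pm1$ and $a(1)=1$ that converges and has no zeros for $\sigma>\theta$, and such that $\log F(s)-\sum_{p,k}c(p^k)p^{-ks}$ does not converge uniformly for $\sigma\ge\kappa$, whatever the numbers $c(p^k)$.
\end{theorem}

\begin{remark}\label{rem:needed}
Some hypothesis like those of a) and b) is necessary. In Section \ref{sec:examples} we give a series in $\cD(1,\frac12)$, without zeros for $\sigma>\frac12$, that has $a(p)=0$ for all $p$ and $a(2p)=\pm1$ for all odd $p$. It is not Eulerian for $\sigma>\alpha$ for any $\alpha<1$. We do not know whether $\kappa$ is optimal in part b).
\end{remark}

If a conclusion in mean square suffices, the hypothesis can also be stated in mean square. The choice of $g$ then plays no role.

\begin{theorem}\label{thm:RS}
Let $F\in\cD(g,\theta)$, put $\cL=\log\frac1{\sigma-1}$, and suppose that
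\begin{equation}\label{eq:RS}
\log\sum_n\frac{|a(n)|^2}{n^\sigma}\le\sum_p\frac{|a(p)|^2}{p^\sigma}+o(\cL),\qquad\sigma\to1^+.
\end{equation}
Then $\sum_p|a(mp)-a(m)a(p)|^2p^{-\sigma}=o(\cL)$ for every $m\ge1$.
\end{theorem}

Every multiplicative function satisfying (D1) satisfies \eqref{eq:RS}. So does every sequence that obeys, for some $k>0$, the Rankin--Selberg bound $\sum_{n\le x}|a(n)|^2\ll x(\log x)^{k-1}$ and the Selberg normalization $\sum_{p\le x}|a(p)|^2/p\sim k\log\log x$.

Our last theorem concerns the half-plane of absolute convergence and needs no analytic continuation. It reaches the conclusion of the main theorem of \cite{Rig1} for series that need not be related to any Euler product. Neither theorem contains the other.

\begin{theorem}\label{thm:one}
Let $F\not\equiv0$ satisfy {\rm(D1)}, and let $n_0$ be least with $a(n_0)\ne0$. Suppose that, for some $m\ge1$ and $\delta>0$, the primes $p$ with
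$$|a(n_0p)|\ge g(p)|a(n_0)|\qquad\text{and}\qquad|a(n_0)a(mp)-a(m)a(n_0p)|\ge\delta$$
have a divergent sum of reciprocals. Then there is $\eta>0$ such that \eqref{eq:many} holds whenever $1<\sigma_1<\sigma_2\le1+\eta$.
\end{theorem}

We now describe the method. Following Bohr, we view $F$ as a function of independent variables $z_p=p^{-s}$. The scarcity of zeros allows us to take its logarithm $H$ on a polydisc, and (D1) gives $\re H\le\sum g(p)|z_p|$ up to smaller terms. Such a one-sided bound makes $H$ almost linear in each group of large primes. This mechanism is familiar from quantitative forms of Marcinkiewicz's theorem in probability \cite{DGTT,MS}. The new point is that $\partial H/\partial z_q$, as a function of the variables of smaller primes, is bounded by $g(q)$ on average over $q$, with a power-saving error (Lemma \ref{lem:key}). Its value at the origin is $a(q)$. If this value attains the bound, the maximum principle prevents any dependence on the smaller primes, and that is multiplicativity. For part b) we also prove a version of Landau's theorem for series with variable coefficients. For multiplicative functions, the classical version was used in a similar way by Aymone \cite{Aym} and Venturini \cite{Ven}.

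\subsection{Applications}

We write $n_y$ for the largest divisor of $n$ with no prime factor above $y$. The upper Dirichlet density of a set $\mathcal N$ is $\limsup_{\sigma\to1^+}\zeta(\sigma)^{-1}\sum_{n\in\mathcal N}n^{-\sigma}$.

\medskip
\noindent\textbf{Sequences of signs.} For coefficients $\pm1$ the Riemann hypothesis yields an Euler product and a prime number theorem.

\begin{corollary}\label{cor:signs}
Let $a(n)=\pm1$ and $a(1)=1$. If $F(s)\ne0$ for $\sigma>1$, then for each $m$ the primes with $a(mp)\ne a(m)a(p)$ have a convergent sum of reciprocals. If $F$ is holomorphic, of finite order and without zeros for $\sigma>\frac12$, then for every $\eps>0$:
\begin{enumerate}[a),leftmargin=.35in]
\item $F(s)=A(s)\prod_p(1-a(p)p^{-s})^{-1}$, with $A^{\pm1}$ holomorphic and bounded for $\sigma\ge\frac34+\eps$;
\item $\sum_{p\le x}a(p)\ll x^{3/4+\eps}$;
\item $a(mp)=a(m)a(p)$ for all but $O_m(\sqrt x)$ primes $p\le x$;
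\item $a(n)=a(n_y)f(n/n_y)$ outside a set of upper Dirichlet density $O(y^{-1/4+\eps})$, where $f$ is completely multiplicative with $f(p)=a(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{thm:one}, and a) and c) follow from Theorem \ref{thm:main}. By the Borel--Carath\'eodory inequality, $\log F(s)\ll\log(|t|+2)$ for $\sigma\ge\frac12+\eps$. Hence $\sum a(p)p^{-s}$ continues to $\sigma\ge\frac34+\eps$ with the same bound, and Perron's formula gives b). For d), apply Lemma \ref{lem:density} to $a(n)f(n)$; its hypothesis holds for every $\sigma_1>\frac34$ by \eqref{eq:lifted}.
\end{proof}

\noindent\textbf{Bounded coefficients and sets of integers.} Here we obtain a converse theorem for $\zeta(s)$, in which information on the zeros replaces the functional equation.

\begin{corollary}\label{cor:zeta}
Let $a(n)$ be real and bounded, with $a(1)=1$, and suppose that $F$ continues to $s=1$ with a pole.
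\begin{enumerate}[a),leftmargin=.35in]
\item $F$ satisfies {\rm(D3)} and {\rm(D4)} for some $\theta<1$ if and only if the Dirichlet series $\log(F/\zeta)$ converges uniformly in some half-plane $\sigma\ge\alpha$ with $\alpha<1$.
\item Suppose that $F$ has finite order, no zeros and no further pole for $\sigma>\frac12$. Then $F/\zeta$ is bounded above and below for $\sigma\ge\frac34+\eps$.
\item Suppose in addition that $a$ is the indicator function of a set $\mathcal A$. Then $\mathcal A$ contains all but $O(x^{3/4+\eps})$ of the primes up to $x$. Outside a set of upper Dirichlet density $O(y^{-1/4+\eps})$, we have $n\in\mathcal A$ if and only if $n_y\in\mathcal A$.
\end{enumerate}
\end{corollary}

\begin{proof}
The pole is simple since $a$ is bounded, so $F/\zeta$ is holomorphic and non-zero at $s=1$. Apply Theorem \ref{thm:main}\,b) with $g=1$, taking $\alpha$ close to $1$ in a), and $\alpha=\frac34$ in b) and c). It shows that $F$ is Eulerian and that $\sum|1-a(p)|p^{-\sigma}$ converges for $\sigma>\alpha$. Hence $\log(F/\zeta)$ converges uniformly for $\sigma\ge\alpha+\eps$. The converse in a) holds because $\zeta\in\cD(1,\frac12)$. The last claim follows from \eqref{eq:lifted} and Lemma \ref{lem:density}.
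\end{proof}

In particular, the existence of one series as in b) implies that $\zeta(s)\ne0$ for $\sigma>\frac34$. Zero-free half-planes for $\zeta$ itself, up to the full Riemann hypothesis, have recently been announced \cite{OAI,Alp}. We make no use of them. Our question is which other series can share this property.

\medskip
\noindent\textbf{Polynomial twists.} Write $e(x)=e^{2\pi ix}$. Righetti \cite{Rig2} proved that the Lerch zeta function $\sum_{j\ge0}e(\lambda j)(j+l/k)^{-s}$ has zeros with $\sigma>1$ when $\lambda$ is irrational. He remarked that his method does not show their real parts to be dense in any interval. The linear case of the next statement gives this density.

\begin{corollary}
Let $1\le l\le k$ be integers, and let $P$ be a real polynomial with an irrational non-constant coefficient. Then $\sum_{n\equiv l\,(k)}e(P(n))n^{-s}$ satisfies the conclusion of Theorem \ref{thm:one}.
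\end{corollary}

\begin{proof}
Take $g=1$, $n_0=l$ and $m=l+k$. For $p\equiv1\pmod k$ we have $|a(lp)|=1$ and
$$|a(l)a(mp)-a(m)a(lp)|=|e(Q(p))-1|,\qquad Q(x)=P(mx)-P(lx)-P(m)+P(l).$$
Any real polynomial with an irrational non-constant coefficient is equidistributed modulo $1$ along the primes \cite{Rhi}. Applying this to $hQ(x)+jx/k$, for integers $h\neq0$ and $j$, shows that $Q(p)$ is equidistributed along the primes $p\equiv1\pmod k$. So we may take $\delta=1$.
\end{proof}

\section{Non-vanishing on polydiscs}

Except in Section \ref{sec:one}, $z=(z_p)$ denotes a sequence indexed by the primes with finitely many non-zero entries. For $n=\prod p^{k_p}$ put $z^n=\prod z_p^{k_p}$, and let
$$\bF(z)=\sum_na(n)z^n,\qquad\Delta_\sigma=\{z\mid|z_p|\le p^{-\sigma}\text{ for all }p\}.$$
We write $\Delta_\sigma^\circ$ when the inequalities are strict. Constants may depend on $F$, $g$, $\theta$ and on the abscissae that have been fixed, but never on the number of variables. For fixed $r_0<1$ and $|z_p|\le r_0$, condition (D1) gives
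\begin{equation}\label{eq:major}
|\bF(z)|\le M\prod_p\sum_{k\ge0}g(p^k)|z_p|^k\le M\exp\sum_p\big(g(p)|z_p|+C|z_p|^2\big).
\end{equation}

We use repeatedly the inequalities of Carath\'eodory and Harnack. They pass from the disc to any polydisc by restriction to complex lines through the origin.

\begin{lemma}\label{lem:CH}
Let $\Phi$ be holomorphic with $\re\Phi\ge0$ on a polydisc $D$ centred at $0$, and let $0<\lambda<1$. For $z\in\lambda D$,
$$|\Phi(z)-\Phi(0)|\le\frac{2\lambda}{1-\lambda}\re\Phi(0),\qquad\re\Phi(z)\ge\frac{1-\lambda}{1+\lambda}\re\Phi(0).$$
If $D$ is the unit disc, the Taylor coefficients of positive index have modulus at most $2\re\Phi(0)$.
\end{lemma}

From here to the end of Section \ref{sec:RS} we assume $F\in\cD(g,\theta)$.

\begin{lemma}\label{lem:log}
We have $b(n)\ll n^{\theta+\eps}$ for every $\eps>0$. Hence $H(z)=\sum b(n)z^n$ converges on $\Delta_\theta^\circ$, where it satisfies $e^H=\bF$, $H(0)=0$ and
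\begin{equation}\label{eq:reH}
\re H(z)\le\log M+\sum_p\big(g(p)|z_p|+C|z_p|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\sigma_0\ge2$ with $\sum_{n\ge2}|a(n)|n^{-\sigma_0}\le\frac12$, so that $\sum|b(n)|n^{-\sigma_0}\le\log2$. Fix $\theta<\sigma_2<\sigma_1<\sigma_0$ and $\eps>0$. For large $n$ put $T=\exp(n^\eps)$. By (D4) there are $O(T/n^4)$ zeros with $\sigma\ge\sigma_2$ and $T\le t\le2T$. So there is $t_0\in[T,2T]$ such that $F$ has no zero or pole for $\sigma\ge\sigma_2$, $|t-t_0|\le n^3$. In this region $\log|F|\le C\log T$. Applying Lemma \ref{lem:CH} on discs centred on the line $\sigma=\sigma_0$, we get
$$\log F(s)\ll n^\eps\qquad(\sigma_1\le\sigma\le\sigma_0,\ |t-t_0|\le n^3/2).$$
With $L=n^2$, termwise integration gives
$$\frac1{iL\sqrt\pi}\int_{(\sigma_0)}\log F(w+it_0)\,n^we^{(w-\sigma_0)^2/L^2}\,dw=\sum_m\frac{b(m)}{m^{it_0}}\Big(\frac nm\Big)^{\sigma_0}e^{-\frac14L^2\log^2(n/m)}.$$
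The right side is $b(n)n^{-it_0}+o(1)$, since $|\log(n/m)|\ge1/(2n)$ for $m\ne n$. On the left we truncate at $|\operatorname{Im}w|=n^3/2$ and move the path to $\re w=\sigma_1$. The tails and horizontal segments contribute $O(n^{\sigma_0+\eps}e^{-n^2/4})$, and the new path contributes $O(n^{\sigma_1+\eps})$. This proves the bound for $b(n)$, and with it the convergence of $H$. The identity $e^H=\bF$ holds coefficient by coefficient, and \eqref{eq:reH} follows from \eqref{eq:major}.
\end{proof}

For a prime $q$ and $z\in\Delta^\circ_\theta$ with $z_q=0$, define
\begin{equation}\label{eq:hq}
h_q(z)=\frac{\partial H}{\partial z_q}(z)=\frac1{\bF(z)}\sum_da(dq)z^d.
\end{equation}
Then $h_q(0)=a(q)$, and
\begin{equation}\label{eq:defect}
\bF(z)\big(h_q(z)-a(q)\big)=\sum_d\big(a(dq)-a(d)a(q)\big)z^d.
\end{equation}
So the variation of $h_q$ measures the failure of multiplicativity at $q$. We fix numbers $\omega_q$ of modulus one with $\omega_qa(q)=|a(q)|$.

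\begin{lemma}\label{lem:two}
Let $\cP$ and $\cS$ be disjoint finite sets of primes. Let $V\ge U\ge1+\sum_{p\in\cP}p^{-\theta}$ and $V\ge\sum_{q\in\cS}q^{-\theta}$. If $0<\lambda<1$, $u\in\lambda\Delta_\theta$ is supported on $\cP$, and $x\in\Delta_\theta$ is supported on $\cS$, then
$$\Big|\sum_{q\in\cS}x_qh_q(u)\Big|\le\sum_{q\in\cS}g(q)|x_q|+O_\lambda\big(\sqrt{UV}\big).$$
\end{lemma}

\begin{proof}
Put $W=\sum g(q)|x_q|$ and $\psi(\tau)=H(u+\tau x)$ for $|\tau|<1$. We must bound $|\psi'(0)|$. By \eqref{eq:reH},
\begin{equation}\label{eq:psi}
\re\psi(\tau)\le W|\tau|+O(U+V|\tau|^2).
\end{equation}
Also $\re H\le CU$ on the part of $\Delta_\theta^\circ$ supported on $\cP$, so $\psi(0)=H(u)\ll_\lambda U$ by Lemma \ref{lem:CH}. Thus $\re(\psi-\psi(0))\le C_\lambda V$ on the unit disc, and the Taylor coefficients of $\psi$ are $O_\lambda(V)$. Therefore
$$\psi(\tau)=\tau\psi'(0)+O_\lambda(U+V|\tau|^2)\qquad(|\tau|\le\tfrac12).$$
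Choose $\tau$ with $|\tau|=\frac12\sqrt{U/V}$ and $\tau\psi'(0)\ge0$, compare with \eqref{eq:psi}, and divide by $|\tau|$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

For $j\ge1$ let $B_j$ be the set of primes in $(2^{j-1},2^j]$, and put $R_j=2^{j(1-\theta)}$. Then $1+\sum_{p\le2^j}p^{-\theta}\ll R_j$. We denote by $z^{(j)}$, $z_{<j}$ and $z_{\le j}$ the parts of $z$ supported on $B_j$, on the earlier blocks, and on the blocks up to $B_j$.

Fix $\sigma_1>\kappa$, and set $\lambda=2^{\theta-\sigma_1}$ and $T_j=2^{(j-2)(\sigma_1-\theta)}$. For $j\ge3$ we have $T_j\ge T_3>1$, and
\begin{equation}\label{eq:room}
z_{<j}+wz^{(j)}\in\lambda\Delta_\theta\qquad(z\in\Delta_{\sigma_1},\ |w|\le T_j).
\end{equation}
The three lemmas below are uniform in $j$ and in $z\in\Delta_{\sigma_1}$. For bounded $j$ they hold by compactness.

\begin{lemma}\label{lem:linear}
$\displaystyle H(z_{\le j})-H(z_{<j})=\sum_{q\in B_j}z_qh_q(z_{<j})+O\big(2^{-2j(\sigma_1-\kappa)}\big)$.
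\end{lemma}

\begin{proof}
By \eqref{eq:reH}, \eqref{eq:room} and Lemma \ref{lem:CH}, the function $w\mapsto H(z_{<j}+wz^{(j)})$ is $O(R_j)$ for $|w|\le T_j$. Its Taylor terms of degree at least two therefore contribute $O(R_jT_j^{-2})$ at $w=1$.
\end{proof}

The next lemma is the heart of the paper. A single application of Lemma \ref{lem:two} to all the primes below $B_j$ would give nothing, so we introduce those primes one block at a time.

\begin{lemma}\label{lem:key}
$\displaystyle\sum_{q\in B_j}\big(|h_q(z_{<j})|-g(q)\big)_+\ll2^{j\kappa}$.
\end{lemma}

\begin{proof}
Let $j\ge3$, and let $x\in\Delta_\theta$ be supported on $B_j$. For $u$ supported on the earlier blocks define
$$Y(u)=\sum_{q\in B_j}g(q)|x_q|-\re\sum_{q\in B_j}x_qh_q(u),$$
and put $Y_i=Y(z_{\le i})$ for $i<j$. By Lemma \ref{lem:two}, with $U\asymp R_i$ and $V\asymp R_j$, we have
$$Y(u)\ge-E_i,\qquad E_i=C\sqrt{R_iR_j},$$
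whenever $u\in\lambda\Delta_\theta$ is supported on the primes up to $2^i$. In particular $Y_2\ge-E_2$.

Let $3\le i<j$. By \eqref{eq:room}, the function $w\mapsto Y(z_{<i}+wz^{(i)})+E_i$ is harmonic and non-negative for $|w|<T_i$. Harnack's inequality gives
$$Y_i+E_i\ge\frac{T_i-1}{T_i+1}\,(Y_{i-1}+E_i),\qquad\text{whence}\qquad\min(Y_i,0)\ge\min(Y_{i-1},0)-\frac{2E_i}{T_i}.$$
Now $E_i/T_i\ll\sqrt{R_j}\,2^{-i(\sigma_1-\kappa)}$, which is summable in $i$. So $Y(z_{<j})\ge-C'\sqrt{R_j}$, uniformly in $x$.

Finally, if $|h_q(z_{<j})|>g(q)$, take $x_q$ of modulus $2^{-j\theta}$ with $x_qh_q(z_{<j})>0$; otherwise take $x_q=0$. The lemma follows, since $2^{j\theta}\sqrt{R_j}=2^{j\kappa}$.
\end{proof}

\begin{lemma}\label{lem:const}
$\displaystyle\sum_{q\in B_j}|h_q(z_{<j})-a(q)|\ll2^{j\kappa}+\sum_{q\in B_j}(g(q)-|a(q)|)_+$.
\end{lemma}

\begin{proof}
Fix $\sigma_2\in(\kappa,\sigma_1)$, so that $\Delta_{\sigma_1}\subseteq2^{\sigma_2-\sigma_1}\Delta_{\sigma_2}$. Let $\cS\subseteq B_j$. By Lemma \ref{lem:key} with $\sigma_2$ in place of $\sigma_1$, the function
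$$\Phi(z)=C2^{j\kappa}+\sum_{q\in\cS}\big(g(q)-\omega_qh_q(z_{<j})\big)$$
has non-negative real part on $\Delta_{\sigma_2}$, for a suitable $C$. Lemma \ref{lem:CH} then gives, on $\Delta_{\sigma_1}$,
$$\sum_{q\in\cS}\omega_q\big(h_q(z_{<j})-a(q)\big)\ll\re\Phi(0)\le C2^{j\kappa}+\sum_{q\in B_j}(g(q)-|a(q)|)_+.$$
It remains to note that any complex numbers $w_q$ satisfy
\begin{equation}\label{eq:subsets}
\sum_q|w_q|\le4\max_{\cS}\Big|\sum_{q\in\cS}w_q\Big|.\qedhere
\end{equation}
\end{proof}

Summing Lemmas \ref{lem:linear} and \ref{lem:const} over $j\le J$, we obtain, for $z\in\Delta_{\sigma_1}$,
\begin{equation}\label{eq:lifted}
H(z_{\le J})-\sum_{p\le2^J}a(p)z_p\ll1+\sum_{p\le2^J}\frac{(g(p)-|a(p)|)_+}{p^{\sigma_1}}.
\end{equation}
Taking $z_p=p^{-s}$ in \eqref{eq:lifted} and in Lemma \ref{lem:log} proves Proposition \ref{prop:main}.

\section{Proof of Theorem \ref{thm:main}}

Let $\alpha\ge\kappa$. We first observe that $F$ is Eulerian for $\sigma>\alpha$ provided that
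\begin{equation}\label{eq:deficit}
\sum_p(g(p)-|a(p)|)_+\,p^{-\sigma}<\infty\qquad(\sigma>\alpha).
\end{equation}
Indeed, the functions in Proposition \ref{prop:main} are then uniformly bounded for $\sigma\ge\alpha+\eps$. For large $\sigma$ they converge to $\log F(s)-\sum a(p)p^{-s}$. By Vitali's theorem, this Dirichlet series has a bounded holomorphic continuation to $\sigma>\alpha+\eps$. By Bohr's theorem \cite{Bohr}, a somewhere convergent Dirichlet series with such a continuation converges uniformly for $\sigma\ge\alpha+2\eps$. This proves part a).

For part b) we need the following variant of Landau's theorem.

\begin{lemma}\label{lem:landau}
Let $\mu_j\ge0$, and suppose that $\sum\mu_j2^{-j\sigma}$ has finite abscissa of convergence $\alpha_0$. Let $Q_j$ be holomorphic in the disc $|s-\alpha_0|<2\rho$, with $|Q_j|\le C\mu_j$ throughout the disc and $Q_j(\sigma)\ge\mu_j$ at its real points. Then $D(s)=\sum2^{-js}Q_j(s)$ has no holomorphic continuation from $\sigma>\alpha_0$ to a neighbourhood of $\alpha_0$.
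\end{lemma}

\begin{proof}
Put $\ell_j=j\log2$ and $L=(2C+1)/\rho$, and let $\alpha_0<\sigma<\alpha_0+\rho$. Cauchy's estimates give $|Q_j^{(i)}(\sigma)|\le C\mu_ji!\rho^{-i}$. In the expansion
$$\Big(-\frac d{d\sigma}\Big)^k\big(2^{-j\sigma}Q_j(\sigma)\big)=2^{-j\sigma}\sum_{i=0}^k\binom ki(-1)^i\ell_j^{k-i}Q_j^{(i)}(\sigma),$$
the $i$-th term of the sum thus has modulus at most $C\mu_j\ell_j^{k-i}(k/\rho)^i$. If $\ell_j\ge Lk$, the term $i=0$ dominates, and the whole expression is at least $\frac12\mu_j\ell_j^k2^{-j\sigma}$. If $\ell_j<Lk$, its modulus is at most $C(k+1)(Lk)^k\mu_j2^{-j\sigma}$. Moreover
$$\sum_{\ell_j<Lk}\mu_j2^{-j\sigma}\le e^{Lk}\sum_j\mu_j2^{-j(\alpha_0+1)}\ll e^{Lk}.$$
Since $k^k\le e^kk!$, it follows that
$$\sum_j\mu_j\ell_j^k2^{-j\sigma}\le2|D^{(k)}(\sigma)|+C_1^{k+1}k!\qquad(k\ge0),$$
with $C_1$ independent of $k$ and $\sigma$. Suppose that $D$ continues to a neighbourhood of $\alpha_0$. Letting $\sigma\to\alpha_0^+$, we get $\sum_j\mu_j\ell_j^k2^{-j\alpha_0}\le C_2^{k+1}k!$. Multiply by $\eps^k/k!$, where $0<\eps<1/C_2$, and sum over $k$. This shows that $\sum\mu_j2^{-j(\alpha_0-\eps)}$ converges, a contradiction.
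\end{proof}

\begin{proof}[Proof of part b)]
Put
$$e_j=\sum_{q\in B_j}(g(q)-\re a(q))_+,\qquad\mu_j=e_j+2^{j\kappa}.$$
The abscissa of convergence $\alpha_0$ of $\sum\mu_j2^{-j\sigma}$ lies in $[\kappa,1]$. Lemma \ref{lem:key} at $z=0$ gives
\begin{equation}\label{eq:excess}
\sum_{q\in B_j}(\re a(q)-g(q))_+\le\sum_{q\in B_j}(|a(q)|-g(q))_+\ll2^{j\kappa}.
\end{equation}
Also $(g(q)-|a(q)|)_+\le(g(q)-\re a(q))_+$. In view of \eqref{eq:deficit}, both conclusions follow once we show that $\alpha_0\le\alpha$.

Suppose that $\alpha_0>\alpha$, and fix $\kappa<\sigma_2<\sigma_1<\alpha_0$. For $q\in B_j$ write $h_q(s)$ for $h_q(z_{<j})$ at $z_p=p^{-s}$, and let
$$v_q(s)=g(q)-\tfrac12\big(h_q(s)+\overline{h_q(\bar s)}\big).$$
By Lemma \ref{lem:const} and \eqref{eq:excess},
\begin{equation}\label{eq:upper}
\sum_{q\in B_j}|v_q(s)|\ll\mu_j\qquad(\re s\ge\sigma_1).
\end{equation}
For a lower bound, let $\sigma_1\le\sigma\le2$ and $x_q=(2^j/q)^\sigma\in[1,4]$. Let $C$ be the constant in Lemma \ref{lem:key} for $\sigma_2$. The function
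$$\Phi(z)=4C2^{j\kappa}+\sum_{q\in B_j}x_q\big(g(q)-h_q(z_{<j})\big)$$
has non-negative real part on $\Delta_{\sigma_2}$, and $\re\Phi(0)\ge e_j$. By Harnack's inequality, $\re\Phi\ge ce_j$ on $\Delta_{\sigma_1}$, with $c>0$ independent of $j$ and $\sigma$. Hence
$$Q_j(s)=(4C+c)2^{j\kappa}+\sum_{q\in B_j}(2^j/q)^sv_q(s)$$
satisfies $Q_j(\sigma)\ge c\mu_j$ for $\sigma_1\le\sigma\le2$. By \eqref{eq:upper}, it also satisfies $Q_j(s)\ll\mu_j$ for $\sigma_1\le\re s\le2$. So Lemma \ref{lem:landau}, applied to $Q_j/c$, shows that $D(s)=\sum2^{-js}Q_j(s)$ is singular at $\alpha_0$.

On the other hand, the error terms in Lemma \ref{lem:linear} at $z_p=p^{-s}$ sum to a function $r(s)$ holomorphic for $\sigma>\kappa$. For $\sigma>1$ the series $\sum_qq^{-s}h_q(s)$ converges, by Lemma \ref{lem:key}, and therefore
$$F(s)=\exp\Big(\sum_qq^{-s}h_q(s)+r(s)\Big)\ne0.$$
Furthermore, $\log G(\sigma)-\sum g(q)q^{-\sigma}$ extends real-analytically to $\sigma>\frac12$. Thus for $1<\sigma<2$,
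$$D(\sigma)=-\log|F(\sigma)/G(\sigma)|+(\text{a function real-analytic on }(\kappa,2)).$$
By hypothesis the right side is real-analytic on $(\alpha,2)$. It agrees with $D$ on $(\alpha_0,2)$ by uniqueness of continuation, and so it continues $D$ to a neighbourhood of $\alpha_0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of part c)]
Let $\cP$ be the set of primes dividing $m$. Let $\cS$ be a finite set of primes as in the statement, disjoint from $\cP$, and put $R=\sum_{q\in\cS}q^{-\theta}$. For $\cS'\subseteq\cS$ and a suitable $C_m$, Lemma \ref{lem:two} shows that
$$\Phi(u)=C_m\sqrt{1+R}+\sum_{q\in\cS'}q^{-\theta}\big(g(q)-\omega_qh_q(u)\big)$$
has non-negative real part for $u\in\frac12\Delta_\theta$ supported on $\cP$. Since $|a(q)|\ge g(q)$, we have $\re\Phi(0)\le C_m\sqrt{1+R}$. By Lemma \ref{lem:CH}, $\Phi(u)-\Phi(0)\ll_m\sqrt{1+R}$ on $\frac14\Delta_\theta$. Multiply by $\bF(u)$ and extract the coefficient of $u^m$ by Cauchy's formula. Then \eqref{eq:defect} and \eqref{eq:subsets} give
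$$\delta R\le\sum_{q\in\cS}q^{-\theta}|a(mq)-a(m)a(q)|\ll_m\sqrt{1+R},$$
and hence $R\ll_m\delta^{-2}$.
\end{proof}

We close this section with the lemma used in Corollaries \ref{cor:signs} and \ref{cor:zeta}. Its use of Markov's inequality follows an idea of Nisan and Szegedy \cite{NS} for Boolean functions.

\begin{lemma}\label{lem:density}
Let $a$ take its values in $\{1,-1\}$ or in $\{0,1\}$. Suppose that $\mathbf A(z)=\bF(z)\prod_p(1-z_p)$ is bounded on $\Delta_{\sigma_1}$, where $0<\sigma_1<1$. Then the set of $n$ with $a(n)\ne a(n_y)$ has upper Dirichlet density $O(y^{\sigma_1-1}\log^2y)$.
\end{lemma}

\begin{proof}
We may assume $Y=y^{1-\sigma_1}\ge2$. Fix $\beta>1$, $X>y$, and an integer $m$ with $m_y=m$. Let $x_p=\tau p^{-\beta}$ for $y<p\le X$, and $x_p=0$ otherwise. Put
$$\phi(\tau)=\prod_p(1-x_p)\sum_ka(mk)x^k.$$
For $0\le\tau\le Y$ this is an average of values of $a$, so $|\phi(\tau)|\le1$. For complex $\tau$ with $|\tau|\le Y$ we have $x\in\Delta_{\sigma_1}$. Now $\phi(\tau)$ is the coefficient of $u^m$ in $\mathbf A(u+x)\prod_{p\le y}(1-u_p)^{-1}$, where $u$ is supported on $p\le y$. Hence $\phi(\tau)\ll\sum_{d\mid m}d^{\sigma_1}\le m^2$.

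It follows that a Taylor polynomial of $\phi$ of degree $N\ll\log(my)$ approximates $\phi$ within $1/Y$ on $[0,Y/2]$. By Markov's inequality, the derivative of this polynomial is at most $8N^2/Y$ in modulus on that interval. So $\phi(1)-\phi(0)\ll Y^{-1}\log^2(my)$. Since $\phi(0)=a(m)$ and $a$ takes only two values, letting $X\to\infty$ yields
$$\sum_{\substack{k_y=1\\a(mk)\ne a(m)}}k^{-\beta}\ll\frac{\log^2(my)}Y\prod_{p>y}(1-p^{-\beta})^{-1}.$$
Multiply by $m^{-\beta}$ and sum over $m$. By Mertens' estimates,
$$\sum_{m_y=m}m^{-\beta}\log^2(my)\ll(\log y)^2\prod_{p\le y}(1-p^{-\beta})^{-1},$$
so the total is $O(\zeta(\beta)Y^{-1}\log^2y)$, uniformly in $\beta>1$.
\end{proof}

\section{Proof of Theorem \ref{thm:RS}}\label{sec:RS}

Fix $\sigma_1\in(\kappa,1)$ and put $\gamma=(1-\sigma_1)/2$. Let $y=2^i\ge m$ be large, and let $\sigma\in(1,\frac32]$. Let $u$ be supported on $p\le y$, with $|u_p|=1/p$ for these primes. For $q>y$ put
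$$c_q=\begin{cases}h_q(u)&\text{if }|h_q(u)|\le2^K+1,\\0&\text{otherwise,}\end{cases}\qquad x_q=\frac{\overline{c_q}}{q^{\sigma}},\qquad S=\sum_{q>y}\frac{|c_q|^2}{q^\sigma}.$$
By \eqref{eq:hq} we have $h_q(u)\ll_y1$. By Lemma \ref{lem:key}, the second case occurs for $O(2^{j\kappa})$ primes of $B_j$. Hence
\begin{equation}\label{eq:S}
S=\sum_{q>y}|h_q(u)|^2q^{-\sigma}+O_y(1).
\end{equation}

Let $j>i$. If $y$ is large and $|w|\le y^\gamma$, then $u+wx_{<j}\in\Delta_{\sigma_1}$. So Lemma \ref{lem:key} and Chebyshev's bound give
$$\sum_{q\in B_j}x_qh_q(u+wx_{<j})\ll2^{-j\sigma}\big(|B_j|+2^{j\kappa}\big)\ll j^{-1}2^{-j(\sigma-1)}.$$
By Schwarz's lemma, the values of this sum at $w=1$ and $w=0$ differ by $O(y^{-\gamma}j^{-1}2^{-j(\sigma-1)})$. Summing over $j$ and using Lemma \ref{lem:linear}, we find that
$$\lim_{J\to\infty}\log|\bF(u+x_{\le J})|=S+O(y^{-\gamma}\cL)+O_y(1).$$
On the other hand, the Cauchy--Schwarz inequality gives
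$$|\bF(z)|^2\le\sum_n\frac{|a(n)|^2}{n^\sigma}\prod_p\big(1-p^\sigma|z_p|^2\big)^{-1}.$$
At $z=u+x_{\le J}$ the product is at most $\exp(S+O_y(1))$. Combining these facts with \eqref{eq:S} and \eqref{eq:RS}, we obtain, uniformly in $u$,
\begin{equation}\label{eq:L2}
\sum_{q>y}\frac{|h_q(u)|^2-|a(q)|^2}{q^\sigma}\le o(\cL)+O(y^{-\gamma}\cL)+O_y(1).
\end{equation}

Now average over $u$. Since $h_q(0)=a(q)$, the mean of $|h_q(u)|^2-|a(q)|^2$ equals the mean of $|h_q(u)-a(q)|^2$. By Parseval's identity, the latter does not increase if we set $u_p=0$ for all $p\nmid m$. On the remaining torus $\bF(u)\ll_m1$, so by \eqref{eq:defect} the mean is $\gg_m|a(mq)-a(m)a(q)|^2$, with a constant independent of $y$. Hence \eqref{eq:L2} gives
$$\limsup_{\sigma\to1^+}\frac1{\cL}\sum_q\frac{|a(mq)-a(m)a(q)|^2}{q^\sigma}\ll_my^{-\gamma},$$
and we let $y\to\infty$.

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

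Here we assume only (D1), and we normalize $a(n_0)=1$. We allow $z$ to have infinitely many non-zero entries. For $\sigma>1$, the function $\bF$ is continuous on the compact set where $|z_p|\le p^{-\sigma}$ for all $p$. Let $\T_\sigma$ be the torus where $|z_p|=p^{-\sigma}$ for all $p$. By Theorem \ref{thm:bohr}, it suffices to show that $\bF$ has a zero on $\T_\sigma$ for every $\sigma>1$ close enough to $1$.

\begin{lemma}\label{lem:fill}
There is $y$ with the following property. If $1<\sigma\le2$ and $\bF$ has no zero on $\T_\sigma$, then it has no zero with $|z_p|=p^{-\sigma}$ for $p\le y$ and $|z_p|\le p^{-\sigma}$ for $p>y$.
\end{lemma}

\begin{proof}
Let $I$ be the mean of $\log|\bF|$ over $\T_\sigma$. We claim that $I\ge-\sigma\log n_0$. Restrict $\bF$ to the variables $p\le X$, where $X\ge n_0$, and let $I_X(\sigma)$ be the corresponding mean. By plurisubharmonicity, $I_X(\sigma)+\sigma\log n_0$ is convex in $\sigma$. It tends to $0$ as $\sigma\to\infty$, so it is non-negative. The claim follows on letting $X\to\infty$, because the restrictions converge uniformly to the non-vanishing function $\bF$.

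For a prime $q$, let $k_q$ be the number of zeros of $z_q\mapsto\bF(z)$ in $|z_q|<q^{-\sigma}$, when $|z_p|=p^{-\sigma}$ for $p\ne q$. By the argument principle and connectedness, $k_q$ does not depend on these other coordinates. Let $I'$ be the mean of $\log|\bF|$ over the torus obtained by enlarging the $q$-th radius to $q^{-1/2}$. Jensen's formula gives $I'\ge I+\frac12k_q\log q$. By concavity of the logarithm and Parseval's identity,
$$2I'\le\log\Big(M^2\sum_{k\ge0}(k+1)^{2K}2^{-k}\sum_ng(n)^2n^{-2}\Big).$$
So $k_q\log q\ll1$. Thus $k_q=0$ for all $q$ above some $y$ independent of $\sigma$.

For a finite set $\cS$ of primes above $y$, let $X_{\cS}$ be defined by $|z_p|\le p^{-\sigma}$ for $p\in\cS$ and $|z_p|=p^{-\sigma}$ otherwise. Suppose that $\bF$ has no zero on $X_{\cS}$, and let $q>y$ be a prime outside $\cS$. The number of zeros in the variable $z_q$ is constant as the other coordinates range over $X_{\cS}$, so it equals $k_q=0$. By induction, $\bF$ has no zero on any $X_{\cS}$. The maximum principle for $1/\bF$ then gives $|\bF|\ge\min_{\T_\sigma}|\bF|$ on each $X_{\cS}$. The union of these sets is dense in the set described in the lemma.
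\end{proof}

Suppose, for a contradiction, that $\bF$ has no zero on $\T_{\sigma_\nu}$ for a sequence $\sigma_\nu\to1^+$. Enlarge $y$ so that $y\ge\max(m,n_0)$. Choose $\omega_q$ of modulus one with $\omega_qa(n_0q)=|a(n_0q)|$. After thinning the primes in the hypothesis, keeping their sum of reciprocals divergent, we may assume that all the numbers
$$w_q=\omega_q\big(a(mq)-a(m)a(n_0q)\big)$$
lie in one closed quadrant. They are bounded away from zero.

Choose finite sets $\cS_\nu$ of these primes, all above $y$, such that $\min\cS_\nu\to\infty$ and $R_\nu=\sum_{q\in\cS_\nu}q^{-\sigma_\nu}\to\infty$. Let $x^{(\nu)}$ be supported on $\cS_\nu$, with $x^{(\nu)}_q=\omega_qq^{-\sigma_\nu}/R_\nu$. Then $\sum|x_q^{(\nu)}|=1$ and $\sum|x_q^{(\nu)}|^2\to0$. Let $\Omega$ be the open unit polydisc in the variables $p\le y$, and put
$$\Psi_\nu(u,w)=\bF(u+wx^{(\nu)})\qquad(u\in\Omega,\ |w|<R_\nu).$$
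By \eqref{eq:major} and Montel's theorem, we may pass to a subsequence along which $\sum g(q)|x_q^{(\nu)}|$ tends to a limit $W$ and $\Psi_\nu$ converges locally uniformly on $\Omega\times\mathbb C$. The limit satisfies
\begin{equation}\label{eq:type}
\Psi(u,w)=\sum_{k\ge0}\Phi_k(u)\frac{w^k}{k!},\qquad|\Psi(u,w)|\le C(u)e^{W|w|}.
\end{equation}
Here $\Phi_0(u)=\bF(u)\not\equiv0$, and the coefficient of $u^d$ in $\Phi_1$ is $\lim_\nu\sum_qx_q^{(\nu)}a(dq)$.

Let $|u_p|=1/p$ for $p\le y$, and put $u^{(\nu)}_p=u_pp^{1-\sigma_\nu}$. By Lemma \ref{lem:fill}, $\Psi_\nu(u^{(\nu)},w)\ne0$ for $|w|<R_\nu$. If $\Phi_0(u)\ne0$, Hurwitz's theorem shows that $\Psi(u,\cdot)$ has no zeros. Being of exponential type, it is then the exponential of a linear function. Consequently
$$\Phi_0\cdot\big(\Phi_k\Phi_0^{k-1}-\Phi_1^k\big)=0\qquad(k\ge1)$$
on the whole torus $|u_p|=1/p$, and hence identically on $\Omega$. This means that
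$$\Psi(u,w)=\Phi_0(u)e^{w\Lambda(u)},\qquad\Lambda=\Phi_1/\Phi_0,$$
at every point of $\Omega$ where $\Phi_0\ne0$. By \eqref{eq:type} we have $|\Lambda|\le W$ there. So $\Lambda$ extends holomorphically to $\Omega$, by Riemann's extension theorem.

Compare the coefficients of $u^{n_0}$ in $\Phi_1=\Lambda\Phi_0$. By the minimality of $n_0$,
$$\Lambda(0)=\lim_\nu\sum_q|x_q^{(\nu)}|\,|a(n_0q)|\ge W.$$
By the maximum principle, $\Lambda$ is constant. Comparing the coefficients of $u^m$ now gives $\sum_q|x_q^{(\nu)}|w_q\to0$. But these sums are convex combinations of numbers that lie in one quadrant and are bounded away from zero. This contradiction proves the theorem.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:examples}

Let $f$ be completely multiplicative, with the $f(p)$ independent and uniform in $\{\pm1\}$. The following fact goes back to Wintner \cite{Win}.

\begin{lemma}\label{lem:wintner}
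If $c(n)$ is bounded, then almost surely $\sum c(n)f(n)n^{-s}$ converges for $\sigma>\frac12$.
\end{lemma}

\begin{proof}
Fix $\sigma>\frac12$ and write $n=k^2l$ with $l$ squarefree. The variables $f(l)$ are orthonormal. By the Rademacher--Menshov inequality, $\sup_x|\sum_{l\le x}c(k^2l)f(l)l^{-\sigma}|$ has expectation $O(1)$, uniformly in $k$. Multiplying by $k^{-2\sigma}$ and summing over $k$, we see that the partial sums at $s=\sigma$ are almost surely bounded.
\end{proof}

Choose $p_0$ with $p_0^{-\theta}\le\frac1{40}$. Split the primes $p\ge p_0$ into consecutive finite blocks $\cC$ with
$$\tfrac1{20}\le\sum_{p\in\cC}p^{-\theta}\le\tfrac1{10}.$$
Define signs $a_0(n)$ by
$$\sum_na_0(n)z^n=\prod_{p<p_0}(1-z_p)^{-1}\prod_{\cC}\bF_{\cC}(z),\qquad\bF_{\cC}(z)=\prod_{p\in\cC}(1-z_p)^{-1}-2\sum_{\substack{p,q\in\cC\\p<q}}z_pz_q.$$
Let $b_0(n)$ be the coefficients of the logarithm of this series. We take $a=a_0f$, so that $b=b_0f$.

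The coefficients of $\bF_{\cC}-1$, weighted by $n^{-\theta}$, have absolute sum at most $\frac19$. So the coefficients of $\log\bF_{\cC}$ satisfy $\sum|b_0(n)|n^{-\theta}\le1$. Fix $\sigma_1>\theta$ and an integer $k$ with $k(\sigma_1-\theta)\ge2$. Count prime factors with multiplicity. The integers with at least $k$ prime factors contribute at most $(\min\cC)^{-2}$ to the sum $\sum|b_0(n)|n^{-\sigma_1}$ for the block $\cC$, and these bounds are summable over $\cC$. On integers with fewer than $k$ prime factors, $b_0(n)$ is bounded. By Lemma \ref{lem:wintner}, almost surely both $\sum a(n)n^{-s}$ and $\sum b(n)n^{-s}$ converge for $\sigma>\theta$. Fix such an $f$. Then $F$ has no zeros for $\sigma>\theta$. As a convergent Dirichlet series it has finite order, so $F\in\cD(1,\theta)$.

Suppose that $\log F(s)-\sum c(p^k)p^{-ks}$ converges uniformly for $\sigma\ge\kappa$. By Kronecker's theorem and the maximum principle, the polynomials in $z$ corresponding to its partial sums are uniformly bounded on $\Delta_\kappa$. The same holds for their homogeneous parts of degree two. Averaging over the signs of the $z_p$ isolates the terms in $z_p^2$, so the sums
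$$\sum_{p<q,\ pq\le N}b(pq)z_pz_q$$
are uniformly bounded on $\Delta_\kappa$ too. Now $b(pq)=-2f(p)f(q)$ if $p$ and $q$ lie in the same block, and $b(pq)=0$ otherwise. Taking $z_p=f(p)p^{-\kappa}$, we conclude that
$$\sum_{\cC}\sum_{p\in\cC}p^{-\kappa}\sum_{q\in\cC,\ q\ne p}q^{-\kappa}<\infty.$$
Since $\theta<1$, Chebyshev's bounds give $\max\cC\le2\min\cC$ for all but finitely many blocks. So the inner sum is $\gg p^{\theta-\kappa}$, and the whole sum is $\gg\sum_pp^{\theta-2\kappa}=\sum_p1/p=\infty$. This contradiction proves Theorem \ref{thm:sharp}.

Finally, the example announced in Remark \ref{rem:needed} is
$$F(s)=\prod_{p>2}\Big(1+\frac{f(2p)}{(2p)^s}\Big).$$
Its coefficients have the form $c(n)f(n)$ with $c(n)\in\{0,1\}$. Its logarithm differs from $\sum_{p>2}f(2p)(2p)^{-s}$ by a series absolutely convergent for $\sigma>\frac12$. By Lemma \ref{lem:wintner}, almost surely $F$ converges and has no zeros for $\sigma>\frac12$. But $\sum_{p>2}f(2p)z_2z_p$ is unbounded on $\Delta_1$. So, by the argument above, $F$ is not Eulerian for $\sigma>\alpha$ for any $\alpha<1$.

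\end{document}
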